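\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,margin=1.1in]{geometry}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Weak stability and sharp Khintchine inequalities]{Weak stability and sharp Khintchine inequalities on $B_q^n$ for all moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q\in(2,\infty)$. We determine the best dimension-free constants in the $L_p$--$L_2$ Khintchine inequality on the unit ball of $\ell_q^n$ for every $p>-1$, extending a theorem of Eskenazis, Nayar and Tkocz for $p\geq1$. For $p<2$ the lower constant is the smaller of the Gaussian constant and the one given by two equal coefficients. For $p\geq1$ we prove that the moments are Schur monotone in the squared coefficients, which gives the best constants in each dimension and answers a question of the same authors. The main new tool is that the law with density proportional to $e^{-|x|^q}$ is weakly stable: every linear combination of independent copies is a scale mixture of a single copy.
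\end{abstract}

\maketitle

\section{Introduction}

This paper addresses two problems left open by Eskenazis, Nayar and Tkocz \cite{ENT} on moments of linear functionals on the unit ball $B_q^n$ of $\ell_q^n$, $q>2$. One is to find the sharp Khintchine constants for moments of order $p\in(-1,1)$. The other is to find the extremal directions in a fixed dimension when $p\geq1$.

The convexity on which \cite{ENT} rests is not available for $p<1$, and we replace it by an identity in distribution. Throughout, $q\in(2,\infty)$ and $Y_1,Y_2,\ldots$ are i.i.d. random variables with density proportional to $e^{-|x|^q}$. We show that every weighted sum $S=\sum a_iY_i$ has the law of $RY_1$ for an independent factor $R\geq0$. One side of the Khintchine inequality then becomes H\"older's inequality for $R$. For the other side, the identity collapses all summands but the largest into one, and the moments of $R$ that we need can be read off from those of $S$.

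\subsection{Sharp Khintchine-type inequalities}

For $p>-1$ we write $\|V\|_p=(\E|V|^p)^{1/p}$, with $\|V\|_0=\exp\E\log|V|$. Let $X$ be uniform on $B_q^n$ and let $A_{p,q,n}$, $B_{p,q,n}$ be the best constants in
\[
A_{p,q,n}\Big\|\sum_{i=1}^na_iX_i\Big\|_2\leq\Big\|\sum_{i=1}^na_iX_i\Big\|_p\leq B_{p,q,n}\Big\|\sum_{i=1}^na_iX_i\Big\|_2,\qquad a\in\R^n.
\]
Their study goes back to Barthe, Gu\'edon, Mendelson and Naor, who noted \cite[Lemma~6]{BGMN} that
\begin{equation}\label{eq:BGMN}
\Big\|\sum_{i=1}^na_iY_i\Big\|_p=\|T_n\|_p\Big\|\sum_{i=1}^na_iX_i\Big\|_p,
\end{equation}
where $T_n^q$ has the gamma distribution with parameter $n/q+1$. It is therefore enough to consider the $Y_i$. With $G$ a standard Gaussian random variable, set
\[
\gamma_p=\|G\|_p,\qquad \delta_{p,q}=\frac{\|Y_1+Y_2\|_p}{\|Y_1+Y_2\|_2}.
\]

Theorems 1 and 2 of \cite{ENT} say that for $p\geq1$ the ratio $\|S\|_p/\|S\|_2$ lies between $\|Y_1\|_p/\|Y_1\|_2$ and $\gamma_p$. Moments of order $p<1$ have been understood on the boundary of our range of parameters. Exponents $q\leq2$ are treated in \cite{ENTmix}. For the cube, $q=\infty$, the theorem of Lata\l a and Oleszkiewicz \cite{LO} for $p\geq1$ was extended to $p\in(0,1)$ by Chasapis, Gurushankar and Tkocz \cite{CGT} and to $p\in(-1,0)$ by Chasapis, K\"onig and Tkocz \cite{CKT}, who found a change of extremiser at $p=-0.793\ldots$.

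The limit $p\to-1$ is the problem of extremal hyperplane sections of $B_q^n$, whose volumes are proportional to the density $f_S$ of $S$ at zero. Meyer and Pajor \cite{MP} found the minimal sections. Concerning the maximal ones, Oleszkiewicz \cite{Ole} showed that the Gaussian bound
\begin{equation}\label{eq:BE}
f_S(0)\leq(2\pi\E S^2)^{-1/2}
\end{equation}
fails for $S=Y_1+Y_2$ exactly when $q>q_0$, where $q_0=26.265\ldots$ is the root of $2^{2/q}\Gamma(1/q)^3=\pi q^2\Gamma(3/q)$ in $(2,\infty)$. After the works \cite{Ball,ENTres,Kon}, Brazitikos and Eskenazis \cite[Theorem~1]{BE} recently proved that \emph{for $2<q\leq q_0$ inequality \eqref{eq:BE} holds for every nonzero weighted sum $S$}, and that for $q\geq q_0$ two equal coefficients are extremal.

Our first two theorems give both sharp constants in the whole remaining range.

\begin{theorem}\label{thm:upper}
For every nonzero weighted sum $S$ and all $-1<p<r<\infty$,
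\[
\frac{\|S\|_p}{\|S\|_r}\leq\frac{\|Y_1\|_p}{\|Y_1\|_r}.
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
For every weighted sum $S$ and every $p\in(-1,2)$,
\[
\|S\|_p\geq\min\{\gamma_p,\delta_{p,q}\}\,\|S\|_2,
\]
and the constant is sharp. If $q\leq q_0$, the minimum equals $\gamma_p$. If $q>q_0$, there is $p_*(q)\in(-1,-\frac34)$ such that $\delta_{p,q}<\gamma_p$ for $-1<p<p_*(q)$ and $\delta_{p,q}>\gamma_p$ for $p_*(q)<p<2$.
\end{theorem}

For $q\leq q_0$ we deduce Theorem \ref{thm:lower} from the result of \cite{BE} stated in italics above. That result is used nowhere else. For $q>q_0$ we follow Haagerup \cite{Haa}, Ball \cite{Ball} and \cite{CKT} in separating the cases of small and large coefficients. The former is handled by a variant of the distribution function method of Nazarov and Podkorytov \cite{NP}. In the latter, the factor $R$ takes the place of the inductions of \cite{CKT,ENTres,BE}.

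The next theorem answers Question 5 of \cite{ENT}, and contains Theorems 1 and 2 of that paper for finite $q$. The case $q=\infty$ is the main result of \cite{LO}, and even integers $p$ are treated in \cite[Appendix~B]{KPP}.

\begin{theorem}\label{thm:schur}
The function $(x_1,\ldots,x_n)\mapsto\E|\sum_{i=1}^n\sqrt{x_i}\,Y_i|^p$ on $[0,\infty)^n$ is Schur concave for $p\geq2$ and Schur convex for $1\leq p\leq2$.
\end{theorem}

For the ball, write $K_p(m)=\|X_1+\cdots+X_m\|_p/\|X_1+\cdots+X_m\|_2$, where $1\leq m\leq n$.

\begin{corollary}\label{cor:ball}
Let $n\geq2$. If $p\geq2$, then $A_{p,q,n}=K_p(1)$ and $B_{p,q,n}=K_p(n)$. If $-1<p<2$, then $B_{p,q,n}=K_p(1)$ and
\[
A_{p,q,n}=\begin{cases}K_p(n),&\text{if } p\geq1,\\ K_p(2),&\text{if } q>q_0\text{ and }p\leq p_*(q).\end{cases}
\]
Moreover, for every $p\in(-1,2)$,
\[
\inf_{n\geq1}A_{p,q,n}=\min\{\gamma_p,\delta_{p,q}\},\qquad \sup_{n\geq1}B_{p,q,n}=\frac{\sqrt3}{(p+1)^{1/p}}.
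\]
\end{corollary}

One constant in fixed dimension is left undetermined.

\begin{question}
What is $A_{p,q,n}$ when $p<1$ and $\gamma_p<\delta_{p,q}$?
\end{question}

\subsection{Scale mixtures}

A random variable is \emph{weakly stable} if each linear combination of its independent copies is a scale mixture of it; see Misiewicz, Oleszkiewicz and Urbanik \cite{MOU}. Centred Gaussian and symmetric uniform variables, which correspond to $q=2$ and $q=\infty$, are classical examples. It was pointed out in \cite[Section~3]{ENT} that such a property for $2<q<\infty$ would give Theorem \ref{thm:upper} with $r=2$. We prove that it holds.

\begin{theorem}\label{thm:weak}
For every $a\in\R^n$ there is a random variable $R\geq0$, independent of $Y_1$, such that $\sum_{i=1}^na_iY_i\eqd RY_1$.
\end{theorem}

Section \ref{sec:schur} contains the short proof of Theorem \ref{thm:schur}. Theorems \ref{thm:weak} and \ref{thm:upper} are proved in Section \ref{sec:weak}, and Theorem \ref{thm:lower} and Corollary \ref{cor:ball} in Section \ref{sec:lower}.

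\section{Schur monotonicity of moments}\label{sec:schur}

Let $U,U_1,U_2$ be independent and uniform on $[-1,1]$. Factors in products such as $RU$ are always taken independent. We use three standard facts on symmetric unimodal random variables (see \cite{LO}). They are exactly the variables of the form $RU$ with $R\geq0$. They are closed under independent sums. Finally, if $V$ is one of them, then $|y+V|$ is stochastically nondecreasing in $|y|$.

\begin{proof}[Proof of Theorem \ref{thm:schur}]
By continuity we may assume that $p>1$. The Stein kernel \cite{Ste} of $Y_1$,
\[
\tau(y)=e^{|y|^q}\int_{|y|}^\infty te^{-t^q}\dd t=\frac1q\int_0^\infty(|y|^q+u)^{2/q-1}e^{-u}\dd u,
\]
is decreasing in $|y|$ because $q>2$. Integration by parts gives $\E Y_1h(Y_1)=\E\tau(Y_1)h'(Y_1)$ for smooth $h$ such that $h'$ has polynomial growth.

Fix $\ve>0$ and let $V=\ve G+\sum_{i\geq3}\sqrt{x_i}Y_i$. The function $g(y)=\E|y+V|^p$ is smooth and even. Since $V$ is symmetric unimodal, $g''(y)=p(p-1)\E|y+V|^{p-2}$ is nondecreasing in $|y|$ for $p\geq2$ and nonincreasing for $p\leq2$. Let $x_1>x_2>0$ and put $L=\sqrt{x_1}Y_1+\sqrt{x_2}Y_2$, $L'=\sqrt{x_1}Y_2+\sqrt{x_2}Y_1$. Exchanging $Y_1$ and $Y_2$, we get
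\begin{align*}
\Big(\frac{\partial}{\partial x_1}-\frac{\partial}{\partial x_2}\Big)\E g(L)&=\frac12\E\big(\tau(Y_1)-\tau(Y_2)\big)g''(L)\\
&=\frac14\E\big(\tau(Y_1)-\tau(Y_2)\big)\big(g''(L)-g''(L')\big).
\end{align*}
As $L^2-L'^2=(x_1-x_2)(Y_1^2-Y_2^2)$, the last integrand is nonpositive for $p\geq2$ and nonnegative for $p\leq2$. The Schur--Ostrowski criterion gives the assertion for $\E|\ve G+\sum\sqrt{x_i}Y_i|^p$, and we let $\ve\to0$.
\end{proof}

\section{Weak stability}\label{sec:weak}

\subsection{Proof of Theorems \ref{thm:weak} and \ref{thm:upper}}

Let $\Theta$ be a random vector in the interior of $B_q^2$ with density proportional to $(1-\|y\|_q^q)^{-1/q}$. By scaling, its coordinates are uniform on $[-1,1]$. For $q=2$ all its marginals would be uniform, by Archimedes' theorem. We show that for $q>2$ they remain unimodal.

\begin{proposition}\label{prop:unimodal}
For all $a,b\in\R$, the variable $a\Theta_1+b\Theta_2$ is symmetric unimodal.
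\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:weak} and \ref{thm:upper}]
Let $\rho>0$ have density proportional to $r^qe^{-r^q}$. The density of $\rho\Theta$ at $y$ is proportional to
\[
\int_{\|y\|_q}^\infty(r^q-\|y\|_q^q)^{-1/q}r^{q-1}e^{-r^q}\dd r=\tfrac1q\Gamma\big(1-\tfrac1q\big)e^{-\|y\|_q^q}.
\]
Thus $(Y_1,Y_2)\eqd\rho\Theta$ and $Y_1\eqd\rho U$; representations of this kind appear in \cite{BGMN}. We now argue by induction on $n$. If $\sum_{i\geq2}a_iY_i\eqd R'Y_2$, then $S\eqd\rho(a_1\Theta_1+R'\Theta_2)$. The second factor is a mixture of symmetric unimodal variables, so it has the law of some $RU$. Hence $S\eqd R\rho U\eqd RY_1$. Theorem \ref{thm:upper} is now the inequality $\|R\|_p\leq\|R\|_r$.
\end{proof}

\subsection{The derivative of a marginal density}

For the rest of this section $k=q-1>1$, and $y^k$ stands for $|y|^k\operatorname{sgn}y$, applied to vectors coordinatewise. By H\"older's inequality, $P^k\cdot Q<1=P^k\cdot P$ for distinct points $P,Q$ of $\partial B_q^2$.

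Fix $\ve>0$, and let $x>0$ be such that the line $y_1+\ve y_2=x$ meets the interior of $B_q^2$. Parametrise it by $y(t)=(x-\ve t,t)$. The function $N(t)=1-\|y(t)\|_q^q$ is concave, of class $C^2$, and has two simple zeros $t_-<t_+$. The density of $\Theta_1+\ve\Theta_2$ at $x$ is proportional to
\[
J(x)=\int_{t_-}^{t_+}N(t)^{-1/q}\dd t.
\]
To prove Proposition \ref{prop:unimodal} it suffices to show that $J'(x)\leq0$.

Formal differentiation produces a divergent integral, so we use Hadamard's finite part. For $h\in C^1[t_-,t_+]$, one integration by parts near the endpoints continues $\lambda\mapsto\int hN^\lambda\dd t$ analytically to $\{\operatorname{Re}\lambda>-2\}\setminus\{-1\}$. Let $\langle h\rangle$ be its value at $\lambda=-1-1/q$. This is linear in $h$, and it is the convergent integral $\int hN^{-1-1/q}\dd t$ when $h(t_\pm)=0$. For $\operatorname{Re}\lambda>0$ and $\psi\in C^2$ we have
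\[
\int(\psi N^{\lambda+1})'\dd t=0,\qquad \frac{\dd}{\dd x}\int N^{\lambda+1}\dd t=-q(\lambda+1)\int y_1^kN^\lambda\dd t.
\]
The continuation of the last integral is jointly continuous in $x$ and $\lambda$. Continuing both identities, the second in its integrated form, we find that $J$ is of class $C^1$ and
\begin{equation}\label{eq:fp}
\big\langle\psi'N-\tfrac1q\psi N'\big\rangle=0,\qquad J'(x)=\langle y_1^k\rangle.
\end{equation}
For $\psi=y_2$ and $\psi=y_1$, the function in the first bracket is $1-xy_1^k$ and $xy_2^k-\ve$ respectively. Therefore
\begin{equation}\label{eq:three}
\langle1\rangle=xJ'(x),\qquad\langle y_1^k\rangle=J'(x),\qquad\langle y_2^k\rangle=\ve J'(x).
\end{equation}

Let $P=y(t_-)$ and $Q=y(t_+)$ be the endpoints of the chord, so that $P_1>Q_1$ and $Q_2>P_2$. Since $|P_1|^q-|Q_1|^q=|Q_2|^q-|P_2|^q$, the numbers $P_1+Q_1$ and $P_2+Q_2$ have the same sign. This sign is positive because $x>0$. Hence $P_1>|Q_1|$ and $Q_2>|P_2|$. Put
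\[
r=\frac{Q_1}{P_1}\in(-1,1),\qquad s=\frac{P_2}{Q_2}\in(-1,1),\qquad m(u)=\frac{1-u^k}{1-u}>0.
\]

\begin{lemma}\label{lm:case1}
If $|s|^{k-1}m(r)<m(s)$ and $|r|^{k-1}m(s)<m(r)$, then $J'(x)\leq0$.
\end{lemma}

\begin{proof}
Let $c=(c_1,c_2)$ with $c_1=(P_1^k-Q_1^k)^{-1}>0$ and $c_2=(Q_2^k-P_2^k)^{-1}>0$. Then $c\cdot P^k=c\cdot Q^k=:c_0$, so $\Lambda(t)=c\cdot y(t)^k-c_0$ vanishes at $t_\pm$. As $\ve=(P_1-Q_1)/(Q_2-P_2)$, the derivative $\Lambda'$ is a positive multiple of
\[
m(r)|y_2/Q_2|^{k-1}-m(s)|y_1/P_1|^{k-1}.
\]
This has the sign of a polynomial in $t$ of degree at most two. By assumption it is negative at $t_-$ and positive at $t_+$, so it changes sign exactly once in between. Hence $\Lambda\leq0$, and \eqref{eq:three} gives
\[
(c_1+\ve c_2-xc_0)J'(x)=\langle\Lambda\rangle\leq0.
\]
It remains to see that the first factor is positive. Write $c=uP+vQ$. The equality $c\cdot P^k=c\cdot Q^k$ reads $u(1-Q^k\cdot P)=v(1-P^k\cdot Q)$, so $u$ and $v$ have the same sign. They are positive, since $x(u+v)=c_1+\ve c_2$. Thus $xc_0=x(u+vP^k\cdot Q)<c_1+\ve c_2$.
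\end{proof}

\begin{lemma}\label{lm:case2}
If $|s|^{k-1}m(r)\geq m(s)$, then $J'(x)\leq0$.
\end{lemma}

\begin{proof}
We have $|u|^{k-1}<m(u)\leq1$ on $(-1,0]$ and $ku^{k-1}<m(u)<k$ on $[0,1)$. The assumption therefore forces $s<0<r$. With $\sigma=-1/s>1$, it becomes
\begin{equation}\label{eq:regime}
\frac{1-r^k}{1-r}\geq\frac{1+\sigma^k}{1+\sigma}.
\end{equation}
In particular $y_1>0$ on the chord, and the chord crosses the axis at the interior point $(x,0)$. So $x<1$, and $D=1-xy_1^k$ is smooth and positive on the chord.

We compare the chord with those obtained by turning it about $(x,0)$. For $0<\kappa\leq\ve$, let $P(\kappa)$ and $Q(\kappa)$ be the lower and upper endpoints of the chord on the line $y_1+\kappa y_2=x$, and let
\[
H(\kappa)=\frac1{D(P(\kappa))}+\frac1{D(Q(\kappa))}.
\]
The function $v(t)=tN^{-1/q}$ has derivative $DN^{-1-1/q}$, so it is an increasing bijection of $(t_-,t_+)$ onto $\R$. If $v(t)=\pm u$ with $u>0$, then $|t|=\theta(1-y_1^q)^{1/q}$, where $\theta=\theta(u)=u(1+u^q)^{-1/q}$. This means that $(y_1,t/\theta)$ equals $Q(\ve\theta)$ or $P(\ve\theta)$, according to the sign. Taking $\psi=t/D$ in \eqref{eq:fp} and applying Fubini's theorem, we obtain
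\[
xJ'(x)=\langle1\rangle=-\int_{t_-}^{t_+}v\cdot(1/D)'\,\dd t=\int_0^\infty\big(H(\ve\theta(u))-H(\ve)\big)\dd u.
\]
It is thus enough to prove that $H'\geq0$ on $(0,\ve]$.

From now on $P,Q,r,\sigma$ refer to the chord with parameter $\kappa$. Implicit differentiation gives $\dd y_1/\dd\kappa=-y_2|y_2|^q/D$ at both endpoints. So, as $\kappa$ grows, $r\in(0,1)$ decreases and $\sigma=Q_2/|P_2|>1$ increases. The two sides of \eqref{eq:regime}, which we call $m_1$ and $m_2$, are increasing in $r$ and $\sigma$ respectively. Hence $m_1\geq m_2\geq1$ for all $\kappa\leq\ve$. Moreover,
\[
\frac{H'(\kappa)}{kx}=\frac{P_1^{k-1}|P_2|^{k+2}}{D(P)^3}-\frac{Q_1^{k-1}Q_2^{k+2}}{D(Q)^3},
\]
so we have to show that $T=D(Q)/(\sigma D(P))$ satisfies $T^3\geq(r\sigma)^{k-1}$.

Since $(x,0)=(\sigma P+Q)/(1+\sigma)$, we have
\[
T=\frac{1-Q^k\cdot P}{1-P^k\cdot Q}=\frac{|P_2|^q(1+\sigma)\sigma^k-P_1^q(1-r)r^k}{|P_2|^q(1+\sigma)+P_1^q(1-r)}.
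\]
Both endpoints lie on $\partial B_q^2$, so $P_1^q(1-r^q)=|P_2|^q(\sigma^q-1)$. Let
\[
\mu=\frac{1-r^q}{1-r}=m_1+r^k=1+rm_1,\qquad\nu=\frac{\sigma^q-1}{\sigma+1}=\sigma^k-m_2=\sigma m_2-1.
\]
Then
\[
T=\frac{\mu\sigma^k-\nu r^k}{\mu+\nu}=\frac{m_1\sigma^k+m_2r^k}{m_1r+m_2\sigma}.
\]
The first expression gives $T\geq1$, because $\mu\geq1+r^k$ and $\nu\leq\sigma^k-1$. The second is increasing in $m_1/m_2\geq1$, so
\[
T\geq\frac{\sigma^k+r^k}{\sigma+r}\geq\frac{\sigma^{k-1}+r^{k-1}}2\geq(r\sigma)^{(k-1)/2}.
\]
Therefore $T^3\geq T^2\geq(r\sigma)^{k-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unimodal}]
By symmetry and scaling we may take $(a,b)=(1,\ve)$ with $\ve>0$. Exchanging the coordinates interchanges $r$ and $s$, and only rescales the marginal. So Lemmas \ref{lm:case1} and \ref{lm:case2} cover every chord.
\end{proof}

\section{The lower constant}\label{sec:lower}

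\subsection{Proof of Theorem \ref{thm:lower} and Corollary \ref{cor:ball}}

The main result of this section is the following.

\begin{proposition}\label{prop:two}
If $q\geq26$, $p\in(-1,0)$ and $\delta_{p,q}\leq\gamma_p$, then $p<-\frac34$ and $\|S\|_p\geq\delta_{p,q}\|S\|_2$ for every weighted sum $S$.
\end{proposition}

No separate estimates are needed in the Gaussian regime, because the Gaussian bound passes from one exponent to all larger ones below $2$. For a weighted sum $S$ with variance one and characteristic function $\phi_S$, let
\[
I_p(S)=\int_0^\infty\big(e^{-t^2/2}-\phi_S(t)\big)t^{-p-1}\dd t,\qquad-1\leq p<2.
\]
The integral converges absolutely: the bracket is $O(t^4)$ at zero, and it is $O(t^{-2})$ at infinity since $e^{-|x|^q}$ has an integrable second derivative. The Fourier formulas for moments (see \cite{Haa,CKT}) give
\[
\E|S|^p-\E|G|^p=\tfrac2\pi\Gamma(p+1)\sin\big(\tfrac{\pi p}2\big)I_p(S),\qquad-1<p<2.
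\]
So $I_p(S)$ has the sign of $\|S\|_p-\gamma_p$; for $p=0$ divide by $p$ and pass to the limit. By Fourier inversion, $I_{-1}(S)\geq0$ is the same as \eqref{eq:BE}.

\begin{lemma}\label{lm:prop}
Let $p'\in[-1,0)$. If $I_{p'}(S)\geq0$ for all weighted sums of variance one, then $I_p(S)>0$ for all such sums and all $p\in(p',2)$.
\end{lemma}

\begin{proof}
Let $S=\sum_{i\leq n}a_iY_i$ and $v>0$. Apply the assumption to $(S+\sqrt{v/m}\sum_{j\leq m}Y_{n+j})/\sqrt{1+v}$, rescale $t$ and let $m\to\infty$. By dominated convergence,
\[
\int_0^\infty\big(e^{-t^2/2}-\phi_S(t)\big)e^{-vt^2/2}t^{-p'-1}\dd t\geq0.
\]
Integrating against $v^{(p-p')/2-1}\dd v$ yields $I_p(S)\geq0$. In case of equality, the displayed Laplace transform vanishes identically. Then $S$ is Gaussian, contrary to Cram\'er's theorem.
\end{proof}

Tang and Tkocz \cite{TT} also pass between moments by appending a small summand. Their argument differentiates in its variance, whereas here we integrate.

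\begin{proof}[Proof of Theorem \ref{thm:lower}]
Sharpness follows from the example $Y_1+Y_2$ and the central limit theorem. Negative moments converge as well, because log-concave densities of variance one are uniformly bounded.

For $q\leq q_0$, combine \eqref{eq:BE} with Lemma \ref{lm:prop} for $p'=-1$. Let $q>q_0$. As $p\to-1$ we have $(1+p)\E|S|^p\to2f_S(0)$, so $\delta_{p,q}<\gamma_p$ for $p$ near $-1$ by Oleszkiewicz's computation. By Proposition \ref{prop:two} the opposite inequality holds at $p=-\frac34$. Let $p_*\in(-1,-\frac34)$ be the smallest solution of $\delta_{p,q}=\gamma_p$. Proposition \ref{prop:two} proves the theorem for $p\leq p_*$, and at $p_*$ it gives the Gaussian bound. Lemma \ref{lm:prop} then yields $\|S\|_p>\gamma_p\|S\|_2$ for $p_*<p<2$ and $S\neq0$. In particular $\delta_{p,q}>\gamma_p$ in this range.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ball}]
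By \eqref{eq:BGMN}, the moment ratios on the ball are those of the weighted sums multiplied by $\|T_n\|_2/\|T_n\|_p$. The claims for fixed $n$ thus follow from Theorems \ref{thm:upper}--\ref{thm:schur}. For $p<2$ this factor is at least one, and it tends to one by Stirling's formula. This identifies $\inf_nA_{p,q,n}$. Finally, $X_1$ is of the form $RU$, so $K_p(1)\leq\|U\|_p/\|U\|_2$, with equality for $n=1$.
\end{proof}

\subsection{Technical facts}

In the rest of the paper we work under the assumptions of Proposition \ref{prop:two} and write $\beta=-p$. We rescale the variables so that $Y_i=\rho_iU_i$ with $\E\rho_i^2=1$. The function $K(s)=\log\E\rho^s$ differs from $\log\Gamma(1+\frac{1+s}q)$ by an affine function, so
\begin{equation}\label{eq:K''}
0<K''(s)=\sum_{j\geq1}\frac1{(jq+1+s)^2}\leq\frac{\pi^2}{6q^2}\leq\frac1{400},\qquad s\geq-1.
\end{equation}
Since $K(0)=K(2)=0$, it follows that
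\begin{equation}\label{eq:K}
0\leq K(s)\leq s(s-2)/800,\qquad s\in[-1,0]\cup[2,\infty).
\end{equation}
Let $w(z)=(1-\beta)\E|Y_1+\sqrt zY_2|^{-\beta}$. The Gaussian counterpart of $w(1)$ is $e^{\beta\eta(\beta)}$, where
\[
\eta(\beta)=\frac12\log\frac34+\frac1\beta\log\frac{\Gamma((3-\beta)/2)}{\Gamma(3/2)},
\]
and the assumption $\delta_{p,q}\leq\gamma_p$ reads $w(1)\geq e^{\beta\eta(\beta)}$. From $\Gamma(9/8)=0.941742\ldots$ we get $\eta(3/4)=-0.06282\ldots$. With $\psi_1=(\log\Gamma)''$ we have $(\beta\eta)''=\frac14\psi_1(\frac{3-\beta}2)\geq\frac14\psi_1(\frac32)$, whence
\begin{equation}\label{eq:eta}
\eta'\geq\tfrac18\psi_1(\tfrac32)=\tfrac18\big(\tfrac{\pi^2}2-4\big)>0.11.
\end{equation}
We shall also use the elementary formula
\begin{equation}\label{eq:unif}
(1-\beta)\E|aU_1+bU_2|^{-\beta}=\frac{(a+b)^{2-\beta}-|a-b|^{2-\beta}}{2(2-\beta)ab},\qquad a,b>0.
\end{equation}

\begin{lemma}\label{lm:range}
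We have $\beta>\frac34$ and $1\leq w(1)^{2/\beta}e^{-2\eta(\beta)}\leq\frac\pi3e^{1/160}$.
\end{lemma}

\begin{proof}
The numerator in \eqref{eq:unif} is at most $(4ab)^{1-\beta/2}$, by subadditivity of $u^{1-\beta/2}$. So $w(1)\leq\frac{2^{1-\beta}}{2-\beta}e^{2K(-\beta/2)}$, and \eqref{eq:K} gives
\[
0\leq\frac{\log w(1)}\beta-\eta(\beta)\leq\frac1{320}-\frac{d(\beta)}\beta,\qquad d(\beta)=\beta\eta(\beta)+\beta\log2+\log\big(1-\tfrac\beta2\big).
\]
With $y=1-\beta/2\leq1$ we have $4d''=\psi_1(y+\frac12)-y^{-2}<0$, since $\psi_1(y+\frac12)<\sum_{j\geq0}\frac1{(y+j)(y+j+1)}=\frac1y$. As $d(0)=0$, the ratio $d(\beta)/\beta$ is decreasing. It equals $0.0036\ldots>\frac1{320}$ at $\beta=\frac34$ and $\frac12\log\frac3\pi$ at $\beta=1$. Both claims follow.
\end{proof}

It remains to prove that for every unit vector $a$,
\begin{equation}\label{eq:goal}
(1-\beta)\E\Big|\sum_{i=1}^na_iY_i\Big|^{-\beta}\leq2^{\beta/2}w(1).
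\end{equation}

\subsection{Small coefficients}

Let $\phi$ be the characteristic function of $Y_1$ and let $\dd\mu=t^{\beta-1}\dd t$ on $(0,\infty)$. Recall that $\E|S|^{-\beta}$ is a fixed positive multiple of $\int\phi_S\dd\mu$. Define $c$ by $\int\phi^2\dd\mu=\int e^{-2ct^2}\dd\mu$. Then $(6c)^{-\beta/2}=w(1)e^{-\beta\eta(\beta)}$, so Lemma \ref{lm:range} gives $6\leq1/c\leq6.33$.

\begin{lemma}\label{lm:integral}
For every $s\geq2$ we have $\int|\phi|^s\dd\mu\leq\int e^{-sct^2}\dd\mu$.
\end{lemma}

\begin{proof}
We have $\phi(t)=\E j(\rho^2t^2)$, where $j(v)=\sin\sqrt v/\sqrt v$. Also $j''(v)=\frac1{64}\int_{-1}^1(1-u^2)^2\cos(u\sqrt v)\dd u$ is at most $\frac1{60}$ in modulus. Since $\operatorname{Var}\rho^2\leq e^{0.01}-1$ by \eqref{eq:K}, Taylor's formula gives
\begin{equation}\label{eq:sinc}
\Big|\phi(t)-\frac{\sin t}t\Big|\leq\frac{t^4}{11900}.
\end{equation}
For $y=e^{-\ell}\in(0,1)$, put $\Delta(y)=3^{1-\beta}\big(\mu\{e^{-ct^2}>y\}-\mu\{|\phi|>y\}\big)$. Let $y_*=e^{-3/2}=0.223\ldots$. We claim that
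\begin{equation}\label{eq:Delta}
\Delta(y)\geq0.18\,\ell^2\quad(y\geq y_*),\qquad\Delta(y)\leq\sqrt{6.33\,\ell}-3.1+3.3y\quad(y<y_*).
\end{equation}

Let $y\geq y_*$, so that $\tau=\sqrt{6\ell}\leq3$, and suppose that $|\phi(t)|>y$. We have $\phi\geq\min j>-0.22$ everywhere, $\phi<0.11$ on $[3,5]$ by \eqref{eq:sinc}, and $|\phi|\leq\frac15\E\rho^{-1}<0.21$ on $[5,\infty)$. Hence $t<3$ and $\phi(t)>y$. By \eqref{eq:sinc}, $\frac{\sin t}t>y(1-t^4/2650)\geq ye^{-t^4/2500}$. The series $-\log\frac{\sin t}t=\frac{t^2}6+\frac{t^4}{180}+\frac{t^6}{2835}+\frac{t^8}{37800}+\cdots$ has positive coefficients, so
\[
\tau^2>t^2+0.0309\,t^4+t^6/473+t^8/6300.
\]
If $t>\tau-\tau^4/200$, then also $t>0.865\tau$, and the right side exceeds $\tau^2+10^{-4}\tau^4\Pi(\tau)$, where
\[
\Pi(\tau)=172-100\tau+8.8\tau^2+0.74\tau^4.
\]
This is impossible: $\Pi$ is convex with $\Pi(2.6)>5$ and $-3<\Pi'(2.6)<0$, hence positive on $[0,3]$. So $\{|\phi|>y\}\subseteq(0,\tau-\tau^4/200]$, whereas $\{e^{-ct^2}>y\}\supseteq(0,\tau)$. The density of $3^{1-\beta}\mu$ is at least one on $(0,3]$, and thus $\Delta(y)\geq\tau^4/200=0.18\,\ell^2$.

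Now let $y<y_*$. The inequality $\frac{\sin t}t\geq1-\frac t\pi$ and \eqref{eq:sinc} give $\phi(t)\geq1-t/3.1$ on $[0,3.1]$. Hence $\Delta(y)\leq3^{1-\beta}\mu[3.1(1-y),\sqrt{6.33\,\ell}]$. This interval is nonempty and lies in $[2.4,\infty)$, and its part below $3$ has length at most $3.1y$. Since $\beta>\frac34$, the density of $3^{1-\beta}\mu$ is at most $1.06$ on that part and at most one elsewhere. This proves \eqref{eq:Delta} and shows that the upper bound there is nonnegative.

Fix $s>2$ and let $\omega(y)=\frac{(y/y_*)^{s-2}-1}{s-2}$. The choice of $c$ means that $\int_0^1y\Delta(y)\dd y=0$. So the assertion $\int_0^1y^{s-1}\Delta(y)\dd y\geq0$ is equivalent to $\int_0^1y\omega\Delta\,\dd y\geq0$. The function $\omega$ has the sign of $y-y_*$ and satisfies $\omega(y)\geq\log(y/y_*)$. By \eqref{eq:Delta},
\[
\int_{y_*}^1y\omega\Delta\,\dd y\geq0.18\int_0^{3/2}e^{-2\ell}\big(\tfrac32-\ell\big)\ell^2\dd\ell=1.215\cdot\frac{y_*^2}4.
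\]
Under the probability density $4y_*^{-2}y\log(y_*/y)$ on $(0,y_*)$, the mean of $\ell$ is $\frac52$ and the mean of $y$ is $\frac49y_*<0.1$. So \eqref{eq:Delta} and Jensen's inequality give
\[
\int_0^{y_*}y\omega\Delta\,\dd y\geq-\big(\sqrt{6.33\cdot2.5}-3.1+0.33\big)\frac{y_*^2}4\geq-1.21\cdot\frac{y_*^2}4.
\]
The sum of the two bounds is positive.
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal} when $\max a_i^2\leq\frac12$]
Discard the zero coefficients. H\"older's inequality and Lemma \ref{lm:integral} yield
\[
\int\prod_i\phi(a_it)\dd\mu\leq\prod_i\Big(\int|\phi(a_it)|^{1/a_i^2}\dd\mu\Big)^{a_i^2}\leq\int e^{-ct^2}\dd\mu=\int\phi\big(t/\sqrt2\big)^2\dd\mu.\qedhere
\]
\end{proof}

\subsection{One large coefficient}

Let $W(z)=(w(z)/w(1))^{1/\beta}$, so that $W(z)=z^{-1/2}W(1/z)$. We bound $W$ by its tangent at $z=1$ plus an error term. We then show that the error has nonpositive mean at $z=R^2$, where $R$ is the factor from Theorem \ref{thm:weak}.

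\begin{lemma}\label{lm:majorant}
For every $z\geq0$,
\[
W(z)\leq M(z):=1-\frac{z-1}4-\frac{(1-z)_+^2}6+\frac{(z-1)_+^3}{63}.
\]
\end{lemma}

\begin{proof}
\emph{The range $z\leq\frac58$.} Let $w_\infty(z)$ be the quantity \eqref{eq:unif} for $a=1$, $b=\sqrt z$. It is nonincreasing, by unimodality of $U_1$. For $z\leq1$ it equals $\frac1{2-\beta}\sum_{i\geq0}\binom{2-\beta}{2i+1}z^i$, where all terms with $i\geq1$ are nonpositive. Hence $w_\infty(z)\leq1-\frac{\beta(1-\beta)}6\min\{z,1\}$ for all $z\geq0$.

Now $w(z)=\E\rho_1^{-\beta}w_\infty(zV)$ with $V=\rho_2^2/\rho_1^2$. The variable $\log V$ is symmetric with variance $8K''(0)\leq0.02$, so $\E\min\{V,1\}\geq1-\frac12\E|\log V|\geq0.9$. Both $\rho_1^{-\beta}$ and $\min\{V,1\}$ are nonincreasing in $\rho_1$, so they are positively correlated. For $z\leq1$ we obtain $w(z)\leq e^{K(-\beta)}(1-0.15\beta(1-\beta)z)$, and therefore
\[
\log W(z)\leq\tfrac3{800}-0.15(1-\beta)z-\eta(\beta).
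\]
For $z\leq\frac58$ the right side decreases in $\beta$, by \eqref{eq:eta}. Evaluating it at $\beta=\frac34$ gives
\begin{equation}\label{eq:Wleft}
\log W(z)\leq\tfrac1{15}-\tfrac3{80}z,\qquad0\leq z\leq\tfrac58.
\end{equation}
In particular $W<1.07$ on this interval. The function $M$ is concave there and exceeds $1.07$ at both endpoints.

\emph{The range $\frac58\leq z\leq\frac85$.} Let $u=\frac14\log z$. Substituting $|y_1|=re^l$, $|y_2|=re^{-l}$ in the integral defining $w$ and integrating out $r$, we see that $z^{\beta/4}w(z)$ is a constant multiple of
\[
\int_\R\big(\cosh(u-l)^{-\beta}+|\sinh(u-l)|^{-\beta}\big)\cosh(ql)^{-(2-\beta)/q}\dd l.
\]
Both factors of this convolution are integrable. By the product formulas for $\cosh$ and $\sinh$, they are completely monotone functions of the square of their argument. By Bernstein's theorem they are positive mixtures of centred Gaussian densities (compare \cite{ENTmix}), and then so is the convolution. In particular, it is log-convex in $u^2$.

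Thus, with $\ell=\log z$, the function $\log W(z)+\ell/4$ is convex in $\ell^2$ and vanishes at $\ell=0$. At $z=\frac58$ it is less than $-0.074<-\ell^2/3$, by \eqref{eq:Wleft}. Consequently
\[
\log W(z)\leq-\ell/4-\ell^2/3,\qquad|\ell|\leq\log\tfrac85<\tfrac12.
\]
For $\ell=-v\leq0$ we have $v-v^2/2\leq1-z\leq v$. So $M\geq1+y$ with $y=\frac v4-\frac7{24}v^2\in[0,\frac v4]$, and
\[
\log M\geq y-\tfrac12y^2\geq\tfrac v4-\tfrac{31}{96}v^2\geq\log W.
\]
For $\ell\geq0$ we have $z-1\leq\ell+\frac23\ell^2$ and $\frac\ell4+\frac{\ell^2}3\leq\frac\ell2$, so
\[
W\leq1-\tfrac\ell4-\tfrac{\ell^2}3+\tfrac{\ell^2}8\leq1-\tfrac\ell4-\tfrac{\ell^2}6\leq M.
\]

\emph{The range $z\geq\frac85$.} Here $W(z)\leq1.07z^{-1/2}$ by the first case. The function $F(z)=M(z)-1.07z^{-1/2}$ has increasing second derivative, so it is first concave and then convex. Direct evaluation gives
\[
F(1.6)>0,\quad F(2.6)>0.0014,\quad|F'(2.6)|<0.0005,\quad F''(2.6)>0,\quad F'(3)>0.
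\]
The tangent at $2.6$ shows that $F>0$ on the convex part up to $z=3$, and beyond this point $F$ increases. On the concave part, $F$ is positive because it is positive at both ends.
\end{proof}

\begin{lemma}\label{lm:R}
Let $b$ be a unit vector, $\sum b_iY_i\eqd RY_1$ and $\xi=R^2-1$. Then $\E\xi_+^3\leq10.5\,\E\xi_-^2$.
\end{lemma}

\begin{proof}
Let $e_2,e_3$ be the elementary symmetric polynomials in the $b_i^2$, and let $r_j=\E\rho^j$. Comparing the moments of orders $2$, $4$ and $6$ of the two sides, we find that $\E\xi=0$ and
\[
\E\xi^2=\Big(\frac{10}{3r_4}-2\Big)e_2,\qquad\E\xi^3=\Big(3-\frac{10}{r_4}+\frac{7r_4}{r_6}\Big)e_2+\Big(3+\frac{70-63r_4}{3r_6}\Big)e_3.
\]
By \eqref{eq:K}, $y=1/r_4\in[0.99,1]$, so $\E\xi^2\geq1.3e_2$. By \eqref{eq:K''}, $K''(s+2)\geq\frac12K''(s)$ for $s\geq0$. Comparing second differences of $K$, we get $r_6\geq r_4^{5/2}$. Hence the coefficient of $e_2$ in $\E\xi^3$ is at most $3-10y+7y^{3/2}$, which increases on $[0.99,1]$ and vanishes at $y=1$. The coefficient of $e_3$ is at most $\frac{16}3$. Newton's inequality gives $e_3\leq\frac23e_2^2$, and $e_2\leq\frac12$. Therefore
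\begin{equation}\label{eq:third}
\E\xi^3\leq\tfrac{32}9e_2^2\leq\min\big\{\tfrac89,\ 2.11(\E\xi^2)^2\big\}.
\end{equation}

Let $T=\E\xi_+^3$ and $N=\E\xi_-^2$, and suppose that $T>10.5N$. As $\xi\geq-1$, we have $\E\xi^3\geq T-N>0.9T$, so $T<1$ by \eqref{eq:third}. Since $\E\xi_+=\E\xi_-\leq\sqrt N$, the Cauchy--Schwarz inequality gives
\[
\E\xi^2\leq N+T^{1/2}N^{1/4}\leq(10.5^{-1}+10.5^{-1/4})T^{3/4}\leq0.651\,T^{3/4}.
\]
Now \eqref{eq:third} yields $\E\xi^3\leq0.895\,T^{3/2}<0.9T$, a contradiction.
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal} when $a_1^2>\frac12$]
Let $x=a_1^{-2}-1\in[0,1)$. By Theorem \ref{thm:weak}, $S/|a_1|\eqd Y_1+\sqrt xRY_2$ with $R$ as in Lemma \ref{lm:R}. The function $M(z)-1+\frac{z-1}4$ is nondecreasing and $xR^2\leq R^2$. So Lemmas \ref{lm:majorant} and \ref{lm:R} give
\[
\E W(xR^2)\leq1-\frac{x-1}4-\frac{\E\xi_-^2}6+\frac{\E\xi_+^3}{63}\leq1-\frac{x-1}4\leq\Big(\frac{1+x}2\Big)^{-1/2}=\sqrt2\,|a_1|.
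\]
By Jensen's inequality,
\[
(1-\beta)\E|S|^{-\beta}=|a_1|^{-\beta}w(1)\,\E\big[W(xR^2)^\beta\big]\leq2^{\beta/2}w(1).
\]
This completes the proof of \eqref{eq:goal}, and with it that of Proposition \ref{prop:two}.
\end{proof}

\begin{remark}
Letting $p\to-1$ in Theorem \ref{thm:lower} gives an independent proof of the result of \cite{BE} that, for $q>q_0$, the hyperplane orthogonal to $(1,1,0,\ldots,0)$ cuts the largest central section of $B_q^n$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ball} K. Ball, Cube slicing in $\R^n$, \emph{Proc. Amer. Math. Soc.} 97 (1986), 465--473.

\bibitem{BGMN} F. Barthe, O. Gu\'edon, S. Mendelson and A. Naor, A probabilistic approach to the geometry of the $\ell_p^n$-ball, \emph{Ann. Probab.} 33 (2005), 480--513.

\bibitem{BE} S. Brazitikos and A. Eskenazis, The dimension-free threshold for maximal sections of $\ell_p$, preprint (2026), arXiv:2611.07619.

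\bibitem{CGT} G. Chasapis, K. Gurushankar and T. Tkocz, Sharp bounds on $p$-norms for sums of independent uniform random variables, $0<p<1$, \emph{J. Anal. Math.} 149 (2023), 529--553.

\bibitem{CKT} G. Chasapis, H. K\"onig and T. Tkocz, From Ball's cube slicing inequality to Khinchin-type inequalities for negative moments, \emph{J. Funct. Anal.} 281 (2021), 109185.

\bibitem{ENTmix} A. Eskenazis, P. Nayar and T. Tkocz, Gaussian mixtures: entropy and geometric inequalities, \emph{Ann. Probab.} 46 (2018), 2908--2945.

\bibitem{ENT} A. Eskenazis, P. Nayar and T. Tkocz, Sharp comparison of moments and the log-concave moment problem, \emph{Adv. Math.} 334 (2018), 389--416.

\bibitem{ENTres} A. Eskenazis, P. Nayar and T. Tkocz, Resilience of cube slicing in $\ell_p$, \emph{Duke Math. J.} 173 (2024).

\bibitem{Haa} U. Haagerup, The best constants in the Khintchine inequality, \emph{Studia Math.} 70 (1981), 231--283.

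\bibitem{Kon} H. K\"onig, On maximal hyperplane sections of the unit ball of $l_p^n$ for $p>2$, \emph{Adv. Oper. Theory} 10 (2025).

\bibitem{LO} R. Lata\l a and K. Oleszkiewicz, A note on sums of independent uniformly distributed random variables, \emph{Colloq. Math.} 68 (1995), 197--206.

\bibitem{MP} M. Meyer and A. Pajor, Sections of the unit ball of $\ell_p^n$, \emph{J. Funct. Anal.} 80 (1988), 109--123.

\bibitem{MOU} J. K. Misiewicz, K. Oleszkiewicz and K. Urbanik, Classes of measures closed under mixing and convolution. Weak stability, \emph{Studia Math.} 167 (2005), 195--213.

\bibitem{NP} F. L. Nazarov and A. N. Podkorytov, Ball, Haagerup, and distribution functions, \emph{Oper. Theory Adv. Appl.} 113 (2000), 247--267.

\bibitem{Ole} K. Oleszkiewicz, On $p$-pseudostable random variables, Rosenthal spaces and $l_p^n$ ball slicing, \emph{Lecture Notes in Math.} 1807 (2003), 188--210.

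\bibitem{Ste} C. Stein, \emph{Approximate computation of expectations}, IMS Lecture Notes Monogr. Ser. 7, 1986.

\bibitem{TT} C. Tang and T. Tkocz, Szarek and Ball made simple, preprint (2026), arXiv:2610.28384.

\bibitem{KPP} \emph{The asymptotic invasion shape for nonlocal Fisher-KPP equations}, preprint (2026), arXiv:2612.12870.

\end{thebibliography}

\end{document}
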